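\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\title{Leaves decompositions by translation along the leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximal sets on which a $1$-Lipschitz map $u\colon\R^n\to\R^m$ is isometric are called its leaves. Ciosmak proved that the curvature-dimension condition $CD(\kappa,N)$ passes from a measure on $\R^n$ to its conditional measures on the leaves of dimension $m$.

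We give a short proof of this theorem. The conditional measures are read off from a single identity, which is the area formula for the maps $x\mapsto x+Du(x)^*b$, integrated over $b\in\R^m$. No parametrisation of the family of leaves is needed.

We also show by an example that the theorem does not extend to leaves of lower dimension.
\end{abstract}

\section{Introduction}

Many geometric inequalities can be proved by cutting a measure into pieces that live on segments and retain its concavity. This method, known as localisation, is due to Payne and Weinberger \cite{PW}, Gromov and Milman \cite{GM}, and Lov\'asz and Simonovits \cite{LS}. Klartag \cite{Klartag} found that the transport rays of a real $1$-Lipschitz function supply such segments, on any weighted Riemannian manifold that satisfies the curvature-dimension condition of Bakry and \'Emery \cite{BE}. In \cite[Chapter 6]{Klartag} he proposed to study the analogous decomposition for maps with values in $\R^m$.

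Throughout, $1\leq m\leq n$, all norms are Euclidean and $u\colon\R^n\to\R^m$ is $1$-Lipschitz. A \emph{leaf} of $u$ is a set that is maximal among the sets on which $u$ preserves distances. We write $d$ for the Euclidean metric, $\lambda$ for the Lebesgue measure, $\cH^m$ for the $m$-dimensional Hausdorff measure and $\inte S$ for the relative interior of a convex set $S\subset\R^n$. The space $CC(\R^n)$ of non-empty closed convex subsets of $\R^n$ carries the Wijsman topology, the weakest one in which all the functions $S\mapsto\dist(z,S)$ are continuous. The condition $CD(\kappa,N)$ is recalled in Section \ref{sec:curv}.

Our aim is to give a simple proof of the following theorem of Ciosmak \cite[Theorem 1]{C1}.

\begin{theorem}\label{thm:main}
There is a Borel map $\cS\colon\R^n\to CC(\R^n)$ such that, for $\lambda$-almost every $x$, the set $\cS(x)$ is the unique leaf of $u$ containing $x$. Let $\kappa\in\R$, $N\in(-\infty,1)\cup[n,\infty]$, and let $\mu$ be a measure, finite or not, such that $(\R^n,d,\mu)$ satisfies $CD(\kappa,N)$. Then there are a Borel probability measure $\nu$ on $CC(\R^n)$ and Borel measures $\mu_S$ on $\R^n$, $S\in CC(\R^n)$, such that:
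\begin{enumerate}[i)]
\item for every Borel set $A\subset\R^n$ the function $S\mapsto\mu_S(A)$ is Borel and
\[
\mu(A)=\int_{CC(\R^n)}\mu_S(A)\,d\nu(S);
\]
\item $\nu$-almost every $S$ is a leaf of $u$ and satisfies $\mu_S(\R^n\setminus S)=0$;
\item for $\nu$-almost every $S$ of dimension $m$, the measure $\mu_S$ is concentrated on $\inte S$, has a smooth positive density there with respect to $\cH^m$, and $(\inte S,d,\mu_S)$ satisfies $CD(\kappa,N)$.
\end{enumerate}
\end{theorem}

The proof in \cite{C1} follows the plan of Caffarelli, Feldman and McCann \cite{CFM} and of Klartag \cite{Klartag}. So does the journal version \cite{C2}, and we know of no other proof for $m>1$. In \cite{C1} the level sets of $u$ are cut into Lipschitz pieces. The leaves that cross a given piece are collected into a cluster, and each cluster is straightened by a change of variables. Three families of auxiliary functions are used to show that these objects are measurable, and a separate argument disposes of the boundaries of the leaves. Finally, Whitney's extension theorem provides symmetric second derivatives.

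We need none of these steps. We move every point along its own leaf by the map
\[
\Phi_b(x)=x+Du(x)^*b,\qquad b\in\R^m.
\]
Its inverse is $\Phi_{-b}$, so the area formula for $\Phi_b$, integrated over $b$, exchanges the roles of two points of a leaf. The resulting identity (Proposition \ref{pro:exchange}) shows both that the boundaries are negligible and that the conditional density is given by the Jacobian of $\Phi_b$. Moreover, $\Phi_b(x)$ is a subgradient of $\frac12\norm{\cdot}^2+\ip{b}{u}$ at $x$. This makes the derivative of $\Phi_b$ symmetric and positive, which is what the curvature-dimension condition requires.

Several ideas are borrowed. The use of the Wijsman topology comes from \cite{C1}. Lemmas \ref{lem:along} and \ref{lem:lip} are versions of facts in \cite[Section 3]{C1}, and the computation in Section \ref{sec:curv} is that of \cite{Klartag} and \cite[Section 9]{C1}. We prove all of them here. For $m=1$, Bianchini and Cavalletti \cite{BC} combined translation along rays with Fubini's theorem to show that endpoints are negligible and that conditional measures are absolutely continuous. Proposition \ref{pro:exchange} is a continuous analogue of the comparison between the left and right counting measures of an equivalence relation \cite{FM}. Lemma \ref{lem:sym} rests on cyclic monotonicity, as in Rockafellar \cite{Rock}. The results we use without proof are classical: Rademacher's theorem, the Lebesgue density theorem, the extension of Lipschitz functions and the area formula, all in \cite{Federer}, and the disintegration theorem.

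Klartag's conjecture, as recorded in \cite{C1,C2}, is that the curvature-dimension condition is inherited by leaves of every dimension. We show that this fails for $n=3$ and $m=2$, so the restriction on the dimension in iii) cannot be dropped. We have not found this example in the literature.

\section{Outline of the article}

Section \ref{sec:partition} describes the leaves in terms of $Du$. In Section \ref{sec:varia} we differentiate the maps $\Phi_b$ and derive the exchange identity. Section \ref{sec:disin} identifies the conditional measures, and Section \ref{sec:curv} completes the proof of Theorem \ref{thm:main}. The example occupies Section \ref{sec:counter} and plays no part in that proof.

\section{Leaves and their regularity}\label{sec:partition}

Let $X$ be the set of points at which $u$ is differentiable. It is a Borel set of full measure, and $Du$ is Borel on it. For $x\in X$ and $b\in\R^m$ put
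\[
R_x=Du(x)^*,\qquad \Phi_b(x)=x+R_xb,\qquad K_x=\{b\in\R^m\mid u(\Phi_b(x))=u(x)+b\},
\]
\[
\cS(x)=\{y\in\R^n\mid \norm{u(y)-u(x)}=\norm{y-x}\}.
\]
For $x\notin X$ put $\cS(x)=\{x\}$.

\begin{lemma}\label{lem:leaf}
For $x\in X$ the set $\cS(x)$ is closed and convex, and it is the only leaf containing $x$. The map $b\mapsto\Phi_b(x)$ is an isometry of $K_x$ onto $\cS(x)$, with inverse $u-u(x)$. The space $CC(\R^n)$ is separable and metrisable, and $\cS\colon\R^n\to CC(\R^n)$ is Borel.
\end{lemma}

\begin{proof}
If $\norm{u(y)-u(z)}=\norm{y-z}$, then $u$ is affine on $[y,z]$. Indeed, $u((1-t)y+tz)$ lies in the closed balls of radii $t\norm{y-z}$ and $(1-t)\norm{y-z}$ about $u(y)$ and $u(z)$, and these have just one common point.

Let $L=Du(x)$. As $\norm{L}\leq1$, the set $V=\{v\mid\norm{Lv}=\norm{v}\}$ is the linear space $\ker(\Id-L^*L)$. For $y\in\cS(x)$, differentiation along $[x,y]$ gives $u(y)-u(x)=L(y-x)$. Hence
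\begin{equation}\label{eqn:leaf}
\cS(x)=\{y\in x+V\mid u(y)-u(x)=L(y-x)\}.
\end{equation}
So $u$ is isometric on the closed set $\cS(x)$. It is then affine on every segment with ends in $\cS(x)$, and \eqref{eqn:leaf} shows that $\cS(x)$ is convex. Every set through $x$ on which $u$ is isometric lies in $\cS(x)$, so $\cS(x)$ is the only leaf through $x$.

If $y\in\cS(x)$ and $b=u(y)-u(x)$, then $R_xb=L^*L(y-x)=y-x$. Thus $\Phi_b(x)=y$ and $b\in K_x$. Conversely, if $b\in K_x$, then $\norm{b}=\norm{u(\Phi_b(x))-u(x)}\leq\norm{R_xb}\leq\norm{b}$, so $\Phi_b(x)\in\cS(x)$.

Distance functions are $1$-Lipschitz, so the functions $S\mapsto\dist(z,S)$, $z\in\Q^n$, embed $CC(\R^n)$ homeomorphically in a countable product of lines. The relation $\norm{u(y)-u(x)}=\norm{y-x}$ is closed, so each function $x\mapsto\dist(z,\cS(x))$ is lower semicontinuous on $X$. It is therefore Borel on $\R^n$.
\end{proof}

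In particular $K_x$ is a closed convex set, of the same dimension as $\cS(x)$, and $0\in K_x$. By $\inte K_x$ we always mean the interior in $\R^m$. The function
\[
\delta(x,b)=\dist(b,\R^m\setminus K_x)=\inf\{\norm{b-c}\mid c\in\Q^m\setminus K_x\}
\]
is Borel on $X\times\R^m$. Hence so are the sets
\[
\Omega_j=\{x\in X\mid\delta(x,0)>1/j\},\qquad \Omega=\bigcup_{j\geq1}\Omega_j=\{x\in X\mid 0\in\inte K_x\}.
\]

Suppose that $b=u(y')-u(y)$ and $\norm{b}=\norm{y'-y}$. Expand the inequality $\norm{u(z)-u(y)-b}^2\leq\norm{(z-y)-(y'-y)}^2$ and discard the term $\norm{u(z)-u(y)}^2$. This gives
\begin{equation}\label{eqn:support}
\ip{b}{u(z)-u(y)}\geq\ip{y'-y}{z-y}-\tfrac12\norm{z-y}^2\quad\text{for all }z\in\R^n.
\end{equation}

\begin{lemma}\label{lem:along}
Let $x\in X$ with $\dim\cS(x)=m$, let $b\in K_x$ and $y=\Phi_b(x)$. If $b\in\inte K_x$, then $y\in X$. Whenever $y\in X$, we have $\cS(y)=\cS(x)$, $K_y=K_x-b$ and $R_y=R_x$. In particular $\inte\cS(x)\subset\Omega$.
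\end{lemma}

\begin{proof}
Let $b\in\inte K_x$. For all small $c\in\R^m$ we may apply \eqref{eqn:support} to $y'=y\pm R_xc$, and we get
\[
\big|\ip{c}{u(z)-u(y)-R_x^*(z-y)}\big|\leq\tfrac12\norm{z-y}^2\quad\text{for all }z\in\R^n.
\]
Hence $y\in X$. If $y\in X$, then Lemma \ref{lem:leaf} gives $\cS(y)=\cS(x)$ and $K_y=K_x-b$. It also shows that both $R_x$ and $R_y$ are the linear part of the inverse of $u|_{\cS(x)}$, an affine map on a set with non-empty interior in $\R^m$.
\end{proof}

\begin{lemma}\label{lem:lip}
The map $x\mapsto R_x$ is $j$-Lipschitz on $\Omega_j$.
\end{lemma}

\begin{proof}
Let $x,y\in\Omega_j$ and $\norm{b}=1/j$. Then $\pm b\in K_x\cap K_y$, so for both signs
\[
\norm{u(x)-u(y)\pm2b}^2\leq\norm{x-y\pm(R_xb+R_yb)}^2.
\]
Averaging over the sign gives $4\norm{b}^2\leq\norm{x-y}^2+\norm{R_xb+R_yb}^2$. Since $\norm{R_xb}=\norm{R_yb}=\norm{b}$, the parallelogram law turns this into $\norm{R_xb-R_yb}\leq\norm{x-y}$.
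\end{proof}

\section{Change of variables along the leaves}\label{sec:varia}

\begin{lemma}\label{lem:sym}
Let $x\in E$ be a density point of a Borel set $E\subset\R^n$, and let $\Phi\colon\R^n\to\R^n$ be differentiable at $x$. Suppose that some function $f\colon E\to\R$ satisfies $f(z)\geq f(y)+\ip{\Phi(y)}{z-y}$ for all $y,z\in E$. Then $T=D\Phi(x)$ is symmetric and positive semidefinite.
\end{lemma}

\begin{proof}
Take any $\xi_0,\dotsc,\xi_k\in\R^n$ with $\xi_k=\xi_0$. As $x$ is a density point, there are points $y_i=x+\epsilon\xi_i+o(\epsilon)$ in $E$, as $\epsilon\to0^+$, with $y_k=y_0$. Summing the hypothesis around this cycle yields
\[
0\geq\sum_{i<k}\ip{\Phi(y_i)-\Phi(x)}{y_{i+1}-y_i}=\epsilon^2\sum_{i<k}\ip{T\xi_i}{\xi_{i+1}-\xi_i}+o(\epsilon^2).
\]
So the last sum is non-positive. The cycle $0,p,0$ gives $\ip{Tp}{p}\geq0$. Fine polygons inscribed in the curve $\xi(t)=p\cos t+q\sin t$ give
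\[
0\geq\int_0^{2\pi}\ip{T\xi(t)}{\xi'(t)}\,dt=\pi\big(\ip{Tp}{q}-\ip{Tq}{p}\big).
\]
Interchanging $p$ and $q$ shows that $T$ is symmetric.
\end{proof}

Using Lemma \ref{lem:lip}, extend $x\mapsto R_x$, entry by entry, from $\Omega_j$ to a Lipschitz matrix-valued map $W_j$ on $\R^n$. For $x\in\Omega$ let $j(x)$ be the least $j$ with $x\in\Omega_j$. By the theorems of Rademacher and Lebesgue, there is a Borel set $G\subset\Omega$ with $\lambda(\Omega\setminus G)=0$ such that each $x\in G$ has the following two properties, where $j=j(x)$:
\begin{enumerate}[a)]
\item $W_j$ is differentiable at $x$;
\item for each $b\in K_x\cap\Q^m$, the point $x$ is a density point of $E_{j,b}=\{y\in\Omega_j\mid b\in K_y\}$.
\end{enumerate}
For $x\in G$ let $M_x(b)$ be the derivative at $x$ of the map $y\mapsto W_{j(x)}(y)b$. It is an $n\times n$ matrix, linear in $b$ and Borel in $x$.

\begin{lemma}\label{lem:matrix}
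Let $x\in G$. For every $b\in\R^m$ the matrix $M_x(b)$ is symmetric and has rank at most $n-m$. The matrix $\Id+M_x(b)$ is positive semidefinite for $b\in K_x$ and positive definite for $b\in\inte K_x$.
\end{lemma}

\begin{proof}
Let $j=j(x)$, $b\in K_x\cap\Q^m$ and $f=\frac12\norm{\cdot}^2+\ip{b}{u}$. For $y\in E_{j,b}$, inequality \eqref{eqn:support} with $y'=\Phi_b(y)$ reads
\[
f(z)\geq f(y)+\ip{y+W_j(y)b}{z-y}.
\]
By Lemma \ref{lem:sym}, $\Id+M_x(b)$ is symmetric and positive semidefinite. Such $b$ are dense in $K_x$ and span $\R^m$. So semidefiniteness holds on $K_x$ and symmetry holds on $\R^m$. If $b\in\inte K_x$, then $b/t\in K_x$ for some $t\in(0,1)$, and
\[
\Id+M_x(b)=(1-t)\Id+t\big(\Id+M_x(b/t)\big)
\]
is positive definite. Finally, by Lemma \ref{lem:along}, for all small $c$ the point $x+R_xc$ lies in $\Omega_j$ and $W_j(x+R_xc)=R_x$. Hence $M_x(b)$ vanishes on the $m$-dimensional image of $R_x$.
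\end{proof}

Let $\gamma$ be the standard Gaussian measure on $\R^n$ and let $w$ be its density; it serves only to keep measures finite. For $x\in G$ define a finite non-zero measure $\sigma_x$, concentrated on $\inte\cS(x)$, by
\begin{equation}\label{eqn:sigma}
\int g\,d\sigma_x=\int_{K_x}(gw)(\Phi_b(x))\det(\Id+M_x(b))\,db.
\end{equation}
For a Borel function $h\geq0$ on $\R^n$ put
\[
\bar h(y)=\int_{\cS(y)}h\,d\cH^m.
\]
This function is Borel, since it equals $\int_{K_y}h(\Phi_b(y))\,db$ on $X$ and vanishes elsewhere.

\begin{proposition}\label{pro:exchange}
For all Borel functions $g,h\colon\R^n\to[0,\infty)$,
\begin{equation}\label{eqn:exchange}
\int_Gh(x)\Big(\int g\,d\sigma_x\Big)\,d\lambda(x)=\int_{\R^n}g\,\bar h\,d\gamma.
\end{equation}
\end{proposition}

\begin{proof}
The area formula \cite[\S 3.2.5]{Federer} says that
\[
\int_E\phi\,\lvert\det D\Phi\rvert\,d\lambda=\int_{\R^n}\sum_{x\in E,\ \Phi(x)=y}\phi(x)\,d\lambda(y)
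\]
for a Lipschitz map $\Phi\colon\R^n\to\R^n$, a Borel set $E$ and a Borel function $\phi\geq0$. Fix $b\in\R^m$ and let $E=\{x\in\Omega\mid b\in K_x\}$. On the part of $E$ where $j(x)=j$, the map $\Phi_b$ agrees with the Lipschitz map $x\mapsto x+W_j(x)b$. Apply the area formula to each of these parts and sum over $j$:
\[
\int_{E\cap G}h(x)\,(gw)(\Phi_b(x))\det(\Id+M_x(b))\,d\lambda(x)=\int_Xg(y)\sum_{x\in E,\ \Phi_b(x)=y}h(x)\,d\gamma(y).
\]
Let $y\in X$. If $x\in E$ and $\Phi_b(x)=y$, then Lemma \ref{lem:along} gives $x=\Phi_{-b}(y)$ and $-b\in\inte K_y$. Conversely, if $-b\in\inte K_y$, the same lemma shows that $x=\Phi_{-b}(y)$ lies in $E$ and that $\Phi_b(x)=y$. So the sum equals $h(\Phi_{-b}(y))$ if $-b\in\inte K_y$, and zero otherwise. Now integrate over $b$ and use Tonelli's theorem. Since the boundary of the convex set $K_y$ is negligible in $\R^m$, we obtain \eqref{eqn:exchange}.
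\end{proof}

\section{Conditional measures}\label{sec:disin}

We use the disintegration theorem in the following form; see \cite[Theorems 1 and 2]{CP}.

\begin{theorem}\label{thm:disint}
Let $\eta$ be a Borel probability measure on $\R^n$, let $T$ be a Borel map from $\R^n$ to a separable metric space $Y$, and let $\nu$ be the image of $\eta$ under $T$. There are Borel probability measures $\eta_s$, $s\in Y$, such that $\eta_s(T^{-1}(s))=1$ for $\nu$-almost every $s$ and, for each Borel set $A$, the function $s\mapsto\eta_s(A)$ is Borel with $\eta(A)=\int\eta_s(A)\,d\nu(s)$. They are unique up to a $\nu$-negligible set of indices.
\end{theorem}

Apply this to $\gamma$ and $\cS$. We obtain a measure $\nu$ on $CC(\R^n)$ and probability measures $\gamma_S$.

\begin{proposition}\label{pro:density}
For $\nu$-almost every $S$, the set $S$ is a leaf and $\gamma_S(S)=1$. If in addition $\dim S=m$, then $\gamma_S=\sigma_x/\sigma_x(\R^n)$ for some $x\in G$ with $\cS(x)=S$.
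\end{proposition}

\begin{proof}
Take $h=1$ and $g=\mathbf{1}_{X\setminus\Omega}$ in \eqref{eqn:exchange}. The left-hand side vanishes, because $\sigma_x$ is concentrated on $\inte\cS(x)\subset\Omega$. Hence $\cH^m(\cS(y))=0$ for almost every $y\in X\setminus\Omega$. In other words, almost every $y$ with $\dim\cS(y)=m$ belongs to $\Omega$, and so to $G$.

Next, fix a Borel set $A$ and put $g_A(y)=\gamma_{\cS(y)}(A)$. For any $h$, the functions $\bar h$ and $g_A$ are constant on the fibres of $\cS$. Thus $\mathbf{1}_A\bar h$ and $g_A\bar h$ have the same integral with respect to almost every $\gamma_S$, and hence with respect to $\gamma$. Moreover $g_A=\gamma_{\cS(x)}(A)$ on $\inte\cS(x)$ for $x\in G$. Using \eqref{eqn:exchange} for $g=\mathbf{1}_A$ and for $g=g_A$, we find that
\[
\int_Gh(x)\,\sigma_x(A)\,d\lambda(x)=\int_Gh(x)\,\sigma_x(\R^n)\,\gamma_{\cS(x)}(A)\,d\lambda(x).
\]
Here $h\geq0$ is arbitrary. Letting $A$ run through the boxes with rational vertices, we conclude that
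\begin{equation}\label{eqn:ident}
\sigma_x=\sigma_x(\R^n)\,\gamma_{\cS(x)}\quad\text{for almost every }x\in G.
\end{equation}

Let $Z$ be a $\lambda$-negligible Borel set that contains $\R^n\setminus X$ and the exceptional points of the two preceding paragraphs. For $\nu$-almost every $S$ we have $\gamma_S(Z)=0$ and $\gamma_S(\cS^{-1}(S))=1$. Then $S=\cS(x)$ for some $x\notin Z$, so $S$ is a leaf. As $\cS^{-1}(S)\subset S$, we have $\gamma_S(S)=1$. If $\dim S=m$, then $x\in G$ and \eqref{eqn:ident} holds at $x$.
\end{proof}

\section{The curvature-dimension condition}\label{sec:curv}

All our manifolds are flat, so the condition takes the following form.

\begin{definition}
Let $U$ be an open subset of an $l$-dimensional Euclidean space, let $\mu$ have density $e^{-\rho}$ on $U$ with $\rho$ smooth, and let $N\in(-\infty,1)\cup[l,\infty]$. Then $(U,d,\mu)$ satisfies $CD(\kappa,N)$ if, at every point of $U$ and for every tangent vector $v$,
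\[
D^2\rho(v,v)-\frac{D\rho(v)^2}{N-l}\geq\kappa\norm{v}^2.
\]
The fraction is read as zero if $N=\infty$ or $N=l$. In the latter case $\rho$ is required to be constant.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\cS$ is provided by Lemma \ref{lem:leaf}. Write $d\mu=e^{-\rho}d\lambda$ and put
\[
d\mu_S=e^{-\rho}w^{-1}\,d\gamma_S.
\]
Then i) and ii) follow from Theorem \ref{thm:disint} and Proposition \ref{pro:density}. By the same proposition, \eqref{eqn:sigma} and Lemma \ref{lem:matrix}, for $\nu$-almost every $S$ of dimension $m$ there is $x\in G$ such that $\mu_S$ is concentrated on $\inte S$ and has there the density $e^{-\psi}$, where
\[
\psi(\Phi_b(x))=\rho(\Phi_b(x))-\log\det(\Id+M_x(b))+\mathrm{const},\qquad b\in\inte K_x.
\]
The determinant is a positive polynomial on $\inte K_x$, so $\psi$ is smooth. If $m=n$, then $M_x=0$ and iii) follows. Suppose that $k=n-m\geq1$.

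Fix $y=\Phi_b(x)\in\inte S$ and a tangent vector $v=R_xc$, and let $P=\Id+M_x(b)$. The matrix $P^{-1/2}M_x(c)P^{-1/2}$ is symmetric and has rank at most $k$. Let $\theta_1,\dotsc,\theta_k\in\R$ be its non-zero eigenvalues, completed by zeros if necessary. For small $t$,
\[
\psi(y+tv)=\rho(y+tv)-\sum_{i=1}^k\log(1+t\theta_i)+\mathrm{const}.
\]
Put $r=D\rho(y)(v)$ and $\tau=\sum_i\theta_i$. By the Cauchy--Schwarz inequality, at the point $y$,
\[
D\psi(v)=r-\tau,\qquad D^2\psi(v,v)=D^2\rho(v,v)+\sum_{i=1}^k\theta_i^2\geq D^2\rho(v,v)+\frac{\tau^2}{k}.
\]
This proves iii) for $N=\infty$. It also does so for $N=n$, as then $r=0$ and $N-m=k$. In the remaining cases $a=N-n$ and $a+k=N-m$ are non-zero and have the same sign, so
\[
\frac{r^2}{a}+\frac{\tau^2}{k}-\frac{(r-\tau)^2}{a+k}=\frac{(kr+a\tau)^2}{ak(a+k)}\geq0.
\]
Therefore
\[
D^2\psi(v,v)-\frac{D\psi(v)^2}{N-m}\geq D^2\rho(v,v)-\frac{D\rho(v)^2}{N-n}\geq\kappa\norm{v}^2.\qedhere
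\]
\end{proof}

If $\mu$ is finite, then $0<\mu_S(\R^n)<\infty$ for $\nu$-almost every $S$. Dividing $\mu_S$ by its mass, and multiplying $\nu$ by that mass, gives the conditional probabilities of $\mu$ and the image of $\mu$ under $\cS$. This normalisation does not affect iii).

\section{A counterexample in lower dimension}\label{sec:counter}

Above, symmetry forced the Jacobian to have only real roots along each line. Leaves of lower dimension can twist around one another, and then this property is lost. Recall that $\gamma$ satisfies $CD(1,\infty)$, a condition that implies log-concavity.

\begin{theorem}
There is a $1$-Lipschitz map $u\colon\R^3\to\R^2$ for which, with positive $\nu$-probability, the leaf $S$ is one-dimensional and $\gamma_S$ is not log-concave.
\end{theorem}

\begin{proof}
For $a=(a_1,a_2)$ near zero and $s\in\R$, define unit vectors $p,q$ and maps $F,U$ by
\begin{align*}
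p(a)&=\big(-a_2,\,a_1,\,\sqrt{1-\norm{a}^2}\big), & F(a,s)&=(a_1,a_2,0)+s\,p(a),\\
q(a)&=\big(\sqrt{1-16a_1^2},\,4a_1\big), & U(a,s)&=(0,a_2/2)+(s-a_1a_2)\,q(a).
\end{align*}
As $DF(0)=\Id$, the map $u=U\circ F^{-1}$ is defined and smooth near the origin. Differentiation in $s$ gives $Du\,p=q$. The identity of one-forms
\[
\ip{p}{dF}=ds+a_1\,da_2-a_2\,da_1=\ip{q}{dU}
\]
gives $Du^*q=p$. So $Du$ maps $p^\perp$ into $q^\perp$. Since $Du(0)\xi=(\xi_3,\xi_2/2)$, the norm of $Du$ on $p^\perp$ is less than one throughout a small open ball $B$ about the origin. Hence $u$ is $1$-Lipschitz on $B$. Kirszbraun's theorem \cite[\S 2.10.43]{Federer} extends $u|_B$ to a $1$-Lipschitz map on $\R^3$.

Let $\phi=(w\circ F)\det DF$. Then $\phi(0,s)$ is proportional to $(1+s^2)e^{-s^2/2}$, so $\partial_s^2\log\phi(0,0)=1$. Choose an open disc $Q$ and an open interval $I$, both about zero, such that $F$ maps $Q\times I$ diffeomorphically onto a set $C\subset B$ and $\partial_s^2\log\phi>0$ on $Q\times I$.

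At a point $F(a,s)\in C$ the space $V$ in \eqref{eqn:leaf} is spanned by $p(a)$. The leaf through this point therefore lies in the line $F(a,\R)$, and it contains $F(a,I)$. Different values of $a$ give different lines, so the fibres of $\cS|_C$ are the segments $F(a,I)$. The measure $\gamma|_C$ is the image of $\phi\,da\,ds$ under $F$. By Fubini's theorem and the uniqueness in Theorem \ref{thm:disint}, for $\nu$-almost every $S$ with $\gamma_S(C)>0$ the measure $\gamma_S|_C$ is a multiple of $\phi(a,s)\,ds$ on one of these segments. Such leaves have positive $\nu$-measure, as $\gamma(C)>0$. Since $s$ is arc length and $\log\phi(a,\cdot)$ is strictly convex on $I$, their conditional measures are not log-concave.
\end{proof}

\end{document}
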